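\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{tikz-cd}
\usepackage[left=3cm,right=3cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathscr{P}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Ver}{\mathrm{Vert}}
\newcommand{\id}{\mathrm{id}}
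\newcommand{\eq}{\mathrm{eq}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hop}{\mathrm{hop}}
\newcommand{\comp}{\mathfrak{comp}}
\newcommand{\conj}{\mathfrak{conj}}
\newcommand{\wo}[1]{\mathsf{#1}}

\title{Companionships as equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ruit's theorem that companionships and conjunctions in double Segal spaces extend uniquely to homotopy coherent ones. We show that the horizontal and the vertical arrows between two given objects form a single Segal space, whose equivalences from a vertical to a horizontal arrow are the companionship units. This construction is right adjoint to a suspension functor that carries the free-living isomorphism to the free-living companionship. The theorem thus reduces to the coherence of equivalences in a Segal space, of which we include a proof.
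\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A double Segal space is a homotopical version of a double category: it has objects, horizontal arrows, vertical arrows, and square-shaped 2-cells that can be pasted in both directions. Imposing a completeness condition yields the double $\infty$-categories of Haugseng \cite{Haugseng}. The two kinds of arrows are linked by the \textit{companions} and \textit{conjoints} of Grandis and Par\'e \cite{GrandisPare}. These underlie Shulman's framed bicategories \cite{Shulman}, and their higher versions are used by Gaitsgory and Rozenblyum \cite{GR} and in formal $\infty$-category theory \cite{Equip}.

\subsection{The coherence theorems}
A horizontal arrow $F : x \to y$ is a companion of a vertical arrow $f : x \to y$ if there are 2-cells
\begin{equation}\label{eq.cells}
\eta = \begin{tikzcd}
x \arrow[r,equal]\arrow[d,equal]\arrow[dr,phantom,"\Downarrow"] & x \arrow[d,"f"] \\
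x \arrow[r,"F"'] & y
\end{tikzcd}
\qquad\text{and}\qquad
\epsilon = \begin{tikzcd}
x \arrow[r,"F"]\arrow[d,"f"']\arrow[dr,phantom,"\Downarrow"] & y \arrow[d,equal] \\
y \arrow[r,equal] & y,
\end{tikzcd}
\end{equation}
the \textit{unit} and the \textit{counit}, whose vertical and horizontal pastings are both equivalent to identities. A \textit{homotopy coherent} companionship is a functor out of the \textit{free-living companionship} $\comp$, the discrete double Segal space given by
$$
\comp_{n,m} = \mathrm{Poset}([n] \times [m], [1]).
$$
The purpose of this article is to give a simpler proof of the main result of Ruit's paper \cite{Ruit}, which consists of the following two statements.

\begin{thmintro}[Ruit]\label{intro.A}
In any double Segal space $\cP$, a companionship unit has a contractible space of extensions to a functor $\comp \to \cP$. In particular, every companionship underlies a homotopy coherent one.
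\end{thmintro}

\begin{thmintro}[Ruit]\label{intro.B}
If the horizontal fragment of $\cP$ is locally complete, then a vertical arrow that admits a companion has a contractible space of extensions to a functor $\comp \to \cP$.
\end{thmintro}

\noindent These are made precise in Theorems \ref{thm.A} and \ref{thm.B}. The dual forms, including those for conjunctions, are collected in Corollary \ref{cor.duals}.

The theorems are modeled on the coherence theorem for adjunctions of Riehl and Verity \cite{RiehlVerity}, which was recently reproved by Abell\'an \cite{Abellan}. The proof in \cite[Subsections 4.2 and 4.3]{Ruit} builds $\comp$ by attaching outer horns, and fills these using a special extension theorem for companionship units. That theorem is obtained by a double induction, whose base case rests on the pasting theorem of \cite{Pasting}. For targets that are double $\infty$-categories, Loubaton and Ruit \cite{LoubatonRuit} have since extended Theorem \ref{intro.B} to the squares construction of any $(\infty,2)$-category, by way of the directed \v{C}ech nerve of \cite{Loubaton}. None of these results will be used here.

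\subsection{The mixed mapping Segal space}
It is a familiar slogan that companions are `isomorphic', although they do not belong to a common category; see for instance \cite{nLab}. Our proof consists of supplying that category.

\begin{thmintro}\label{intro.C}
For objects $x$ and $y$ of a double Segal space $\cP$, there is a Segal space $\cP\langle x,y\rangle$ whose objects are the horizontal arrows $x \to y$ together with the vertical arrows $x \to y$. The 2-cells of the shapes in \eqref{eq.cells} are its arrows $f \to F$ and $F \to f$, and $\eta : f \to F$ is an equivalence if and only if it is a companionship unit.
\end{thmintro}

\noindent This is the content of Subsection \ref{ssection.mixed}. The construction starts from the observation that a bisimplex of $\comp$ is a word in two letters $\wo{h}$ and $\wo{v}$, and so is a simplex of the nerve $E$ of the free-living isomorphism $\wo{v} \cong \wo{h}$. Deleting the first and the last run of equal letters from a word gives rise to a \textit{suspension} functor $\Sigma$, from simplicial spaces over $E$ to bipointed bisimplicial spaces, with
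$$
\Sigma E = \comp.
$$
We define $\cP\langle x,y\rangle$ by means of the right adjoint of $\Sigma$. It is a Segal space because the suspension of an inner horn inclusion is a pushout of a single bisimplicial inner horn inclusion (Proposition \ref{prop.horn}). This is the combinatorial core of the article, and it makes no reference to companionships.

Theorem \ref{intro.A} then says that an equivalence of $\cP\langle x,y\rangle$ extends uniquely over $E$. This holds in every Segal space by a theorem of Rezk \cite{Rezk}, and we include a short proof. Theorem \ref{intro.B} follows by composing with an equivalence.

\subsection*{Conventions}
We work in the language of $\infty$-categories and keep to the notation of \cite{Ruit} where possible.
\begin{itemize}
\item $\PSh(\mathscr{C})$ is the $\infty$-category of space-valued presheaves on $\mathscr{C}$. Sets are regarded as discrete spaces, and all limits, colimits and mapping spaces are formed in presheaf $\infty$-categories or their slices.
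\item An object $X$ is \textit{local} with respect to $A \to B$ if $\map(B,X) \to \map(A,X)$ is an equivalence. For fixed $X$, such maps are closed under pushouts, retracts and 2-out-of-3.
\item We write $[n]$, $\partial[n]$ and $\Lambda^i[n]$ for the $n$-simplex, its boundary and its $i$-th horn.
\end{itemize}

\section{Preliminaries on Segal spaces}\label{section.prelims}

This section gathers the standard facts about Segal spaces and double Segal spaces on which the argument depends.

\subsection{Inner horns and equivalences}
We take for granted the elementary theory of a Segal space $X$ from \cite[Section 5]{Rezk}. It has mapping spaces $X(a,b)$, with a composition that is associative and unital up to homotopy. An arrow is an \textit{equivalence} if it has a left and a right inverse up to homotopy, in which case composition with it induces equivalences of mapping spaces. The equivalences form a union of components $X^\eq \subset X_1$. Beyond this, the only result that we quote without proof is the following.

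\begin{proposition}[{Joyal--Tierney \cite[Proposition 3.4]{JoyalTierney}}]\label{prop.JT}
A simplicial space is a Segal space if and only if it is local with respect to $\Lambda^i[k] \to [k]$ for all $0 < i < k$.
\end{proposition}

\begin{notation}
Let $E$ be the nerve of the groupoid with two objects $\wo{h}$, $\wo{v}$ and exactly one arrow from any object to any object. A map from a simplicial set to $E$ is the same as a labeling of its vertices by $\wo{h}$ and $\wo{v}$. We include $[1]$ into $E$ as the edge $\wo{v} \to \wo{h}$.
\end{notation}

The next result is due to Rezk. We prove it by the standard device of passing to cones.

\begin{proposition}[{Rezk \cite[Theorem 6.2]{Rezk}}]\label{prop.Rezk}
For every Segal space $X$, restriction along $[1] \to E$ induces an equivalence $\map(E,X) \to X^\eq$.
\end{proposition}
\begin{proof}
The simplices of $X$ all of whose edges are equivalences form a Segal subspace, through which every map from $E$ factors. We may thus assume that all arrows of $X$ are equivalences, and must show that $X$ is local with respect to $[1] \to E$.

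For a simplicial space $K$, let $CK = [0] \star K$ be its cone, so that $(CK)_n = \ast \sqcup K_0 \sqcup \dotsb \sqcup K_n$. View $K_0$ as a constant simplicial space. We claim that $X$ is local with respect to $C(K_0) \to CK$. Both sides preserve colimits in $K$ as functors to pointed simplicial spaces, so it suffices to treat $K = [k-1]$ for $k \geq 1$. Then the map in question restricts a $k$-simplex of $X$ to its edges out of the initial vertex. Above a tuple of vertices $(a_0, \dotsc, a_k)$, it is given by
$$
\prod_{i=1}^k X(a_{i-1},a_i) \to \prod_{i=1}^k X(a_0,a_i) : (g_1, \dotsc, g_k) \mapsto (g_1,\ g_2g_1,\ \dotsc,\ g_k \dotsm g_1).
$$
This is an equivalence by induction on $k$, since precomposition with $g_{k-1} \dotsm g_1$ is an equivalence. The claim follows.

As $[1] \to E$ is bijective on vertices, the claim and 2-out-of-3 show that $X$ is local with respect to $C[1] \to CE$. Sending the cone point to $\wo{v}$ exhibits $[1] \to E$ as a retract of this map.
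\end{proof}

\begin{corollary}\label{cor.fiber}
Let $X$ be the fiber of a map $Y \to Z$ of Segal spaces above an object of $Z$. An arrow of $X$ is an equivalence if its image in $Y$ is one.
\end{corollary}
\begin{proof}
The functor $\map(E,-)$ preserves pullbacks, so that $X^\eq \simeq Y^\eq \times_{Z^\eq} \ast \simeq Y^\eq \times_{Z_1} \ast$.
\end{proof}

A Segal space $X$ is \textit{complete} if the degeneracy $X_0 \to X^\eq$ is an equivalence. This map is a section of the source map, so completeness means that the space of equivalences with any given source is contractible. The same holds with target in place of source.

\subsection{Double Segal spaces}
A simplicial space $K$ determines bisimplicial spaces $K_h$ and $K_v$ by $(K_h)_{n,m} = K_n$ and $(K_v)_{n,m} = K_m$. We picture the representable $[n,m] = [n]_h \times [m]_v$ as a grid, whose vertices are arranged in columns $0, \dotsc, n$ from left to right and rows $0, \dotsc, m$ from top to bottom.

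\begin{definition}
A \textit{double Segal space} is a bisimplicial space $\cP$ for which all $\cP_{n,\bullet}$ and $\cP_{\bullet,m}$ are Segal spaces. The points of $\cP_{0,0}$, $\cP_{1,0}$, $\cP_{0,1}$ and $\cP_{1,1}$ are its objects, horizontal arrows, vertical arrows and 2-cells. The mapping Segal spaces of its \textit{horizontal} and \textit{vertical fragment} are
$$
\Hor(\cP)(x,y) := \cP_{1,\bullet} \times_{\cP_{0,\bullet}^{\times 2}} \{(x,y)\}, \qquad
\Ver(\cP)(x,y) := \big(\cP_{\bullet,1} \times_{\cP_{\bullet,0}^{\times 2}} \{(x,y)\}\big)^\op.
$$
A fragment is \textit{locally complete} if all of its mapping Segal spaces are complete.
\end{definition}

\begin{lemma}\label{lem.bihorn}
Let $0 < a < n$ and $m \geq 0$. Every double Segal space $\cP$ is local with respect to the inclusion
$$
H := \Lambda^a[n]_h \times [m]_v \,\cup\, [n]_h \times \partial[m]_v \to [n,m],
$$
and likewise with the two directions interchanged.
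\end{lemma}
\begin{proof}
For a simplicial set $K$, the simplicial space $[k] \mapsto \map([k]_h \times K_v, \cP)$ is a limit of the Segal spaces $\cP_{\bullet,l}$, and hence a Segal space. By Proposition \ref{prop.JT}, $\cP$ is therefore local with respect to $\Lambda^a[n]_h \times K_v \to [n]_h \times K_v$. In the sequence $\Lambda^a[n]_h \times [m]_v \to H \to [n,m]$, the first map is a pushout of the case $K = \partial[m]$, and the composite is the case $K = [m]$. We conclude by 2-out-of-3.
\end{proof}

\section{Companionships, suspension, and homotopy coherence}\label{section.main}

Throughout this section, $\cP$ is a double Segal space. We first state the coherence theorems precisely, and then develop the suspension that proves them.

\begin{definition}\label{def.unit}
Let $L$ be the bisimplicial set obtained from $[1,1]$ by collapsing the union of the top and the left edge to a point. A map $L \to \cP$ is thus a 2-cell $\eta$ as in \eqref{eq.cells}. It is a \textit{companionship unit} if there is a 2-cell $\epsilon$ as in \eqref{eq.cells} satisfying the \textit{triangle identities}: in the space $\cP_{1,1}$,
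\begin{enumerate}
\item the vertical pasting of $\eta$ and $\epsilon$ along $F$ is equivalent to the identity 2-cell of $f$,
\item the horizontal pasting of $\eta$ and $\epsilon$ along $f$ is equivalent to the identity 2-cell of $F$.
\end{enumerate}
We denote the subspace of companionship units by $C_\cP \subset \map(L,\cP)$.
\end{definition}

One may also ask that these two equivalences fix the boundaries of the 2-cells. We will see in Remark \ref{rem.boundary} that this defines the same subspace. The map $[1] \times [1] \to [1]$ that takes the value $1$ only at $(1,1)$ determines an inclusion $L \to \comp$.

\begin{theorem}[{\cite[Theorem 4.12]{Ruit}}]\label{thm.A}
The restriction map $\map(\comp,\cP) \to \map(L,\cP)$ is an equivalence onto $C_\cP$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.13]{Ruit}}]\label{thm.B}
If $\Hor(\cP)$ is locally complete, then the restriction map $\map(\comp,\cP) \to \map([1]_v,\cP)$ is an equivalence onto the subspace of vertical arrows that have a companion.
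\end{theorem}

\subsection{Bisimplices as words}
A \textit{word} is a finite linearly ordered set of \textit{positions}, each of which carries one of the letters $\wo{h}$ and $\wo{v}$. Two positions are \textit{opposite} if their letters differ, and a \textit{run} is a maximal interval of positions with the same letter. A word is \textit{mixed} if both letters occur. A map of words is a weakly monotone map that preserves letters.

The category of simplices of $E$ is the category of non-empty words. The classical correspondence between lattice paths and shuffles gives a similar description of $\comp$.

\begin{lemma}\label{lem.words}
The category of bisimplices of $\comp$ is equivalent to the category of mixed words.
\end{lemma}
\begin{proof}
Let $\sigma : [n] \times [m] \to [1]$ be a function. As positions we take the rows $r_0 < \dotsb < r_m$ of the grid $[n,m]$, with the letter $\wo{h}$, and its columns in reverse order $c_n < \dotsb < c_0$, with the letter $\wo{v}$. We declare that
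$$
r_j < c_i \ \text{ if } \sigma(i,j) = 0, \qquad c_i < r_j \ \text{ if } \sigma(i,j) = 1.
$$
This relation is transitive exactly when $\sigma$ is monotone in both variables. Hence $\comp_{n,m}$ is in bijection with the set of words with $m+1$ letters $\wo{h}$ and $n+1$ letters $\wo{v}$.

A map $[n',m'] \to [n,m]$ is a letter-preserving map of positions that is monotone on the rows and on the columns. It pulls $\sigma$ back to $\sigma'$ exactly when it also preserves the order between each row and each column.
\end{proof}

\begin{example}\label{ex.words}
The word of $\sigma$ lists the rows and columns that are crossed by the staircase separating the zeros from the ones, going from the top right to the bottom left. For instance:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
\sigma & (0) & (1)
& \left(\begin{smallmatrix} 0 & 1 \end{smallmatrix}\right)
& \left(\begin{smallmatrix} 0 \\ 1 \end{smallmatrix}\right)
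& \left(\begin{smallmatrix} 0 & 0 \\ 0 & 1 \end{smallmatrix}\right)
& \left(\begin{smallmatrix} 0 & 1 \\ 1 & 1 \end{smallmatrix}\right) \\ \hline
\text{word} & \wo{hv} & \wo{vh} & \wo{vhv} & \wo{hvh} & \wo{hvhv} & \wo{vhvh}
\end{array}
$$
These are the two objects, the horizontal arrow, the vertical arrow, the unit and the counit.
\end{example}

\begin{notation}
By passing to fibers, we identify simplicial spaces over $E$ with presheaves on non-empty words, and bisimplicial spaces over $\comp$ with presheaves on mixed words. We write $\Delta[w]$ for the simplex over $E$ represented by a non-empty word $w$, and $\square[u]$ for the grid over $\comp$ represented by a mixed word $u$.
\end{notation}

\subsection{The suspension functor}
The \textit{interior} $u^\circ$ of a mixed word $u$ is the subword of those positions that are both preceded and followed by some opposite position. In other words, it is what remains after deleting the first and the last run. The first description shows that a map $\varphi : u' \to u$ restricts to a map $\varphi^\circ$ between the interiors. Note that $u^\circ$ is empty if and only if the corresponding map $\sigma$ is constant.

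\begin{construction}
Let $X$ be a simplicial space over $E$. We extend it to a presheaf on all words by giving it the value $\ast$ at the empty word. The \textit{suspension} of $X$ is the bisimplicial space over $\comp$ defined by
$$
(\Sigma X)(u) := X(u^\circ).
$$
Since $E$ is the terminal presheaf, we have $\Sigma E = \comp$. The suspension of the empty simplicial space consists of the two objects $\{0,1\} \subset \comp$. Forgetting the map to $\comp$, we thus obtain a functor
$$
\Sigma : \PSh(\Delta)_{/E} \to \PSh(\Delta^{\times 2})_{\{0,1\}/}.
$$
It preserves colimits, because $(\Sigma X)_{n,m} = \{0,1\} \sqcup \coprod_u X(u^\circ)$, where $u$ runs over the non-constant elements of $\comp_{n,m}$.
\end{construction}

To understand the suspension of a simplex, we compare it with a grid.

\begin{construction}
For a non-empty word $w$, let $w^+$ be obtained by adding a new first position $\bot$, opposite to the first position of $w$, and a new last position $\top$, opposite to the last position of $w$. Then $(w^+)^\circ = w$. Taking interiors therefore defines a map
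$$
q : \square[w^+] \to \Sigma\Delta[w]
$$
over $\comp$, which is given at a mixed word $u$ by $\Hom(u,w^+) \to \Hom(u^\circ,w) : \varphi \mapsto \varphi^\circ$.
\end{construction}

\begin{lemma}\label{lem.lift}
Let $\alpha : u^\circ \to w$ be a map with $u^\circ$ non-empty. Suppose that, in $w^+$, the first position in the image of $\alpha$ is preceded by exactly one opposite position $s$, and the last position in the image is followed by exactly one opposite position $t$. Then there is a unique $\varphi : u \to w^+$ with $\varphi^\circ = \alpha$, and its image contains $s$ and $t$.
\end{lemma}
\begin{proof}
The first run of $u$ precedes the first position of $u^\circ$ and is opposite to it, so $\varphi$ has to send it to $s$. Similarly, the last run has to be sent to $t$. These assignments do define a map of words.
\end{proof}

We will apply this lemma twice, each time through the following criterion. Suppose that $A \subset B$ and $A' \subset B'$ are bisimplicial sets, and that a map $B \to B'$ carries $A$ into $A'$ and the complement of $A$ bijectively onto the complement of $A'$. Then $B'$ is the pushout $B \cup_A A'$ of bisimplicial spaces, as one sees level-wise.

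\begin{lemma}\label{lem.small}
Suppose that $w$ is $\wo{vh}$, $\wo{hv}$, or a non-empty word in a single letter. Then $q$ exhibits $\Sigma\Delta[w]$ as the quotient of the grid $\square[w^+]$ in which the preimages of the objects $0$ and $1$ of $\comp$ are each collapsed to a point. In particular, the suspension of $\Delta[\wo{vh}] \to E$ is the inclusion $L \to \comp$.
\end{lemma}
\begin{proof}
In these cases, every position of $w$ is preceded in $w^+$ by exactly one opposite position, and followed by exactly one. By Lemma \ref{lem.lift}, $q$ is bijective on the bisimplices that do not lie above $\{0,1\}$, so that the criterion applies. The last assertion follows since $(\wo{vh})^+ = \wo{hvhv}$ is the unit of $\comp$; see Example \ref{ex.words}.
\end{proof}

We now come to the key step.

\begin{proposition}\label{prop.horn}
Let $w$ be a word with positions $0, \dotsc, k$, and let $\Lambda^i[w] \subset \Delta[w]$ be the $i$-th horn for some $0 < i < k$. Then $\Sigma\Lambda^i[w] \to \Sigma\Delta[w]$ is a pushout of one of the inclusions of Lemma \ref{lem.bihorn}.
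\end{proposition}
\begin{proof}
Call a map of words into $w$ or $w^+$ \textit{full} if its image contains every position except possibly $i$. The bisimplices of $\Sigma\Delta[w]$ outside $\Sigma\Lambda^i[w]$ are the full maps $\alpha : u^\circ \to w$. Let $H \subset \square[w^+]$ consist of the maps $\varphi : u \to w^+$ that are not full.

Suppose that $\varphi$ is full. Since $0 < i < k$, its image contains $\bot$, $0$, $k$ and $\top$. Every position of $w$ is preceded by an opposite position in $\{\bot,0\}$ and followed by one in $\{k,\top\}$. Hence every position of $u$ that is sent into $w$ lies in $u^\circ$, and so $\varphi^\circ$ is full.

Conversely, suppose that $\alpha$ is full. Then its image begins at $0$ and ends at $k$. By Lemma \ref{lem.lift} with $s = \bot$ and $t = \top$, it has a unique preimage under $q$, and this preimage is full. The criterion above now provides a pushout square
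\[
\begin{tikzcd}
H \arrow[r]\arrow[d] & {\Sigma\Lambda^i[w]} \arrow[d] \\
{\square[w^+]} \arrow[r,"q"] & {\Sigma\Delta[w]}.
\end{tikzcd}
\]

It remains to identify $H$. Write $\square[w^+] = [n,m]$, and suppose that the position $i$ is the column $c_a$; the case of a row is symmetric. Both letters occur in $\{\bot,0\}$ and in $\{k,\top\}$, so there are columns on either side of $c_a$. That is, $0 < a < n$. A bisimplex lies in $H$ if and only if it misses a column other than $c_a$ or misses a row. Thus $H = \Lambda^a[n]_h \times [m]_v \cup [n]_h \times \partial[m]_v$.
\end{proof}

\subsection{The mixed mapping Segal space}\label{ssection.mixed}
Since $\Sigma$ is a colimit-preserving functor out of a presheaf $\infty$-category, it has a right adjoint.

\begin{definition}
For objects $x$ and $y$ of $\cP$, we write $\cP\langle x,y\rangle \to E$ for the value of the right adjoint of $\Sigma$ at $(x,y) : \{0,1\} \to \cP$. It is characterized by a natural equivalence
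\begin{equation}\label{eq.adj}
\map_{/E}(X, \cP\langle x,y\rangle) \simeq \map(\Sigma X,\cP)_{x,y},
\end{equation}
where the subscript denotes the fiber above $(x,y) \in \map(\{0,1\},\cP)$.
\end{definition}

\begin{theorem}\label{thm.segal}
The simplicial space $\cP\langle x,y\rangle$ is a Segal space.
\end{theorem}
\begin{proof}
Let $0 < i < k$. The restriction map $\map([k],\cP\langle x,y\rangle) \to \map(\Lambda^i[k],\cP\langle x,y\rangle)$ lies over the set $\map([k],E) = \map(\Lambda^i[k],E)$ of words of length $k+1$. Above a word $w$, it is given by
$$
\map(\Sigma\Delta[w],\cP)_{x,y} \to \map(\Sigma\Lambda^i[w],\cP)_{x,y}.
$$
This is an equivalence by Proposition \ref{prop.horn} and Lemma \ref{lem.bihorn}. Now apply Proposition \ref{prop.JT}.
\end{proof}

Let us read off the structure of this Segal space from Lemma \ref{lem.small}. The suspension of $\Delta[\wo{h}^{k+1}]$ is the grid $[1,k]$ with both columns collapsed. The suspension of $\Delta[\wo{v}^{k+1}]$ is the grid $[k,1]$ with both rows collapsed, the positions being the columns in reverse order. These descriptions are natural in $[k]$, so we obtain
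\begin{equation}\label{eq.fibers}
\cP\langle x,y\rangle \times_E \{\wo{h}\} \simeq \Hor(\cP)(x,y), \qquad
\cP\langle x,y\rangle \times_E \{\wo{v}\} \simeq \Ver(\cP)(x,y).
\end{equation}
These two fibers are full Segal subspaces, and together they contain all objects. Taking $w = \wo{vh}$ and $w = \wo{hv}$, we see that the mapping spaces from a vertical arrow $f$ to a horizontal arrow $F$, and from $F$ to $f$, are the spaces of 2-cells with the boundaries of $\eta$ and of $\epsilon$ in \eqref{eq.cells}.

\begin{remark}
Above $\wo{h}$, the adjunction \eqref{eq.adj} is thus the usual one between suspension and mapping objects in higher category theory; see for instance \cite{RezkTheta}. The functor $\Sigma$ is a two-colored version of that construction.
\end{remark}

\begin{proposition}\label{prop.units}
Let $f$ be a vertical and $F$ a horizontal arrow from $x$ to $y$. An arrow $\eta : f \to F$ of $\cP\langle x,y\rangle$ is an equivalence if and only if it is a companionship unit.
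\end{proposition}
\begin{proof}
We first compute the composites of $\eta$ with an arbitrary arrow $\epsilon : F \to f$. The composite $\epsilon\eta$ is witnessed by a map $\Sigma\Delta[\wo{vhv}] \to \cP$. Restrict it along $q$ to the grid $\square[\wo{hvhvh}] = [1,2]$, whose positions are
$$
r_0 < c_1 < r_1 < c_0 < r_2.
$$
The upper, lower and outer square of this grid are the subwords omitting $r_2$, $r_0$ and $r_1$ respectively. Their interiors are the edges $c_1r_1$, $r_1c_0$ and $c_1c_0$ of the 2-simplex, so these squares are sent to $\eta$, $\epsilon$ and $\epsilon\eta$. This says that the 2-cell $\epsilon\eta$ is the vertical pasting of $\eta$ and $\epsilon$. Interchanging rows and columns, we find that $\eta\epsilon$ is their horizontal pasting.

If $\eta$ is an equivalence, then any inverse $\epsilon$ therefore satisfies the triangle identities. Conversely, suppose that $\epsilon$ satisfies the triangle identities. Then the image of $\eta\epsilon$ under $\Hor(\cP)(x,y) \to \cP_{1,\bullet}$ lies in the component of an identity, so $\eta\epsilon$ is an equivalence by Corollary \ref{cor.fiber}. The same argument in $\Ver(\cP)(x,y)$ applies to $\epsilon\eta$. Hence $\eta$ has a right and a left inverse.
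\end{proof}

\begin{remark}\label{rem.boundary}
If $\epsilon$ is an inverse of $\eta$, then the homotopies $\epsilon\eta \simeq \id_f$ and $\eta\epsilon \simeq \id_F$ take place in mapping spaces of $\cP\langle x,y\rangle$, and hence fix the boundaries of the 2-cells. So it makes no difference whether this is demanded in Definition \ref{def.unit}.
\end{remark}

\subsection{Proofs of the coherence theorems}
Both theorems are now statements about the equivalences in a Segal space.

\begin{proof}[Proof of Theorem \ref{thm.A}]
It suffices to work above a fixed pair of objects $(x,y)$. Write $M = \cP\langle x,y\rangle$. By Lemma \ref{lem.small} and \eqref{eq.adj}, the map $\map(\comp,\cP)_{x,y} \to \map(L,\cP)_{x,y}$ is identified with
$$
\map_{/E}(E,M) \to \map_{/E}(\Delta[\wo{vh}],M).
$$
The restriction map $\map(E,M) \to \map([1],M)$ lies over the set $\map(E,E) \cong \map([1],E)$, and the displayed map is its fiber above $\id_E$. By Proposition \ref{prop.Rezk}, it is thus an equivalence onto the space of equivalences of $M$ that lie above $\wo{v} \to \wo{h}$. By Proposition \ref{prop.units}, these are the companionship units.
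\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Let $f : x \to y$ be a vertical arrow. For an object $a$ of $\cP\langle x,y\rangle$, let $T(a)$ be the space of pairs consisting of a horizontal arrow $G : x \to y$ and an equivalence $a \to G$. By Theorem \ref{thm.A} and Proposition \ref{prop.units}, the fiber of the restriction map above $f$ is $T(f)$, and it is non-empty exactly when $f$ has a companion $F$. In that case, precomposition with a unit $\eta : f \to F$ gives an equivalence $T(F) \simeq T(f)$. By \eqref{eq.fibers}, $T(F)$ is the space of equivalences with source $F$ in $\Hor(\cP)(x,y)$, which is contractible by completeness.
\end{proof}

We finish with the dual statements. Let $\cP^\hop$ be obtained from $\cP$ by reversing the horizontal direction. A \textit{conjunction} in $\cP$ is a companionship in $\cP^\hop$, and its horizontal arrow is then called a \textit{conjoint} of its vertical arrow. The \textit{free-living conjunction} is $\conj := \comp^\hop$.

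\begin{corollary}[{cf.\ \cite[Corollaries 4.15 and 4.16]{Ruit}}]\label{cor.duals}
Restriction identifies:
\begin{enumerate}
\item $\map(\comp,\cP)$ with the space of horizontal arrows that are companions, if $\Ver(\cP)$ is locally complete,
\item $\map(\conj,\cP)$ with the space of conjunction units,
\item $\map(\conj,\cP)$ with the space of vertical arrows that have a conjoint, if $\Hor(\cP)$ is locally complete,
\item $\map(\conj,\cP)$ with the space of horizontal arrows that are conjoints, if $\Ver(\cP)$ is locally complete.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), the fiber above $F : x \to y$ is the space of equivalences in $\cP\langle x,y\rangle$ from a vertical arrow to $F$. If it contains a point $\eta : f \to F$, then postcomposition with $\eta$ identifies it with the contractible space of equivalences with target $f$ in $\Ver(\cP)(x,y)$.

The other assertions are Theorem \ref{thm.A}, Theorem \ref{thm.B} and (1) for $\cP^\hop$. The completeness hypotheses carry over, since $\Hor(\cP^\hop)(x,y) = \Hor(\cP)(y,x)$ and $\Ver(\cP^\hop)(x,y) = \Ver(\cP)(x,y)^\op$.
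\end{proof}

\end{document}
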